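\documentclass[aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Daisy models over correlated sequences: From semi-Poisson statistics to the threefold way}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two independent copies of a level sequence are superposed and alternate levels are discarded. We prove that the outcome is a determinantal process, with an explicit kernel, whenever the parity of the level count obeys Wick's rule. The daisy construction of semi-Poisson statistics and the Dyson--Gunson construction of the GUE are two cases of this theorem. We also construct such a sequence from every completely monotone function that meets an integrability condition. Power laws give an exactly solvable family with any level compressibility between 1 and 0, which runs from Poisson through semi-Poisson to GOE statistics.
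\end{abstract}

\maketitle

Spectra intermediate between the Poisson and Wigner--Dyson limits have been modelled in many ways since the work of Rosenzweig and Porter \cite{rp}, but few models are solved completely. Without time-reversal invariance there are the ensembles of Gaudin, of Muttalib et al., and of Moshe, Neuberger and Shapiro \cite{gaudin,mcin,mns}, whose correlation functions are determinants. With time-reversal invariance a common procedure is to insert a deformed kernel into the GOE formulas, which has been justified for weak deformations \cite{crit}. A different solvable case is the short-range Coulomb gas of Bogomolny, Gerland and Schmit \cite{bgs}. With nearest-neighbour interaction and inverse temperature $\beta=1$ it gives semi-Poisson statistics.

Hern\'andez-Salda\~na, Flores and Seligman \cite{hfs} found that keeping one level in $r+1$ of a Poisson sequence, their daisy model of rank $r$, reproduces this gas at $\beta=r$. They were guided by two classical results: alternate levels of two superposed GOE spectra form a GUE spectrum \cite{dg}, and alternate levels of one form a GSE spectrum \cite{md}. Forrester and Rains later classified the weights for which these relations hold \cite{fr}. Forrester showed that the rank $r$ selection takes the logarithmic gas from $\beta=2/(r+1)$ to $\beta=2(r+1)$ \cite{f09}, and further relations were found for folded spectra \cite{fold}. All these extensions start from a joint density with a Vandermonde factor. As far as we know, their connection with the Poisson daisy has remained an analogy.

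Our first aim is to replace this analogy by a theorem. We show that one property of a sequence, Wick's rule for the parity of its level count, implies the superposition, decimation and folding relations. No joint density is needed. The Poisson sequence and the GOE both have the property. So do the real eigenvalues of real Ginibre matrices and the real zeros of Gaussian power series \cite{tz,ms}, for which the superposition relation appears to be new.

Our second aim is to show that such sequences are plentiful. We construct an infinite-dimensional class of them, and find that the intermediate statistics of refs.~\cite{mcin,mns} are themselves daisy models. The class contains a one-parameter family that joins the Poisson, semi-Poisson and GOE statistics. Over this family the daisy models of every rank can be solved, and the correspondence $\beta=r$ extends, for the long-range statistics, to all real $\beta\geq0$.

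By a sequence $X$ we mean a stationary point process on the line, of finite density and without multiple levels. We write $N(L)$ for the number of levels in an interval of length $L$, and $R_n$ for the $n$-point correlation function. The daisy $D_rX$ keeps one level in $r+1$, the residue class being chosen uniformly at random. Let $\sigma(x)=\pm1$ be the right-continuous function that changes sign at every level, with $\sigma(0)$ an independent fair sign. Its odd moments vanish, and its upward jumps form $D_1X$. We call $X$ a {\it Wick sequence with kernel $S$} if
\[
\langle\sigma(t_1)\cdots\sigma(t_{2n})\rangle=\Pf\,[c(t_b-t_a)]_{a,b=1}^{2n}
\qquad\text{for all } t_1<\dots<t_{2n}, \tag{1}
\]
where $S$ is continuous and even, $\sgn 0=0$, and
\[
c(x)=\sgn x-2I(x),\qquad I(x)=\int_0^xS(y)\,dy. \tag{2}
\]
Thus $c(x)=\langle(-1)^{N(x)}\rangle$ for $x>0$. The kernel fixes all moments of $\sigma$, and hence the law of $X$.

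{\it Theorem 1. Let $X$ and $X'$ be independent Wick sequences with the same kernel $S$.}

{\it (a) The correlation functions of $D_1(X\cup X')$ are}
\[
R_n=\det[S(x_i-x_j)]_{i,j=1}^n. \tag{3}
\]

{\it (b) Number the absolute values of the levels of $X$ in increasing order. The odd-numbered ones and the even-numbered ones each form a determinantal process on $(0,\infty)$, with the respective kernels}
\[
S_\pm(x,y)=S(x-y)\pm S(x+y). \tag{4}
\]

{\it (c) If $S$ is continuously differentiable away from $0$, the correlation functions of $X$ are $\Pf[K_1(x_j-x_i)]$ and those of $D_1X$ are $2^{-n}\Pf[K_0(x_j-x_i)]$. Here, with the convention $S'(0)=0$,}
\[
K_\epsilon(x)=\begin{pmatrix} I(x)-\frac{\epsilon}{2}\sgn x & S(x)\\ -S(x) & -S'(x)\end{pmatrix}. \tag{5}
\]

For $S(x)=\sin(\pi x)/\pi x$, eq.~(3) describes the GUE, $K_1$ the GOE, and $K_0$ the GSE at density $1/2$ \cite{mehta}. The passage from (1) to $K_1$ is known \cite{tz,ftz}; we include it because the calculation for $K_0$ gives it as well.

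The proof rests on the following lemma, which does not require stationarity. {\it Let $\tau=\pm1$ be a random right-continuous function on an open interval, with locally finitely many jumps. Suppose that for all distinct $t_1,\dots,t_m$}
\[
\langle\tau(t_1)\cdots\tau(t_m)\rangle=\det[\sgn(t_b-t_a)+H(t_a,t_b)]_{a,b=1}^m, \tag{6}
\]
{\it with $H$ continuously differentiable. Then the upward jumps of $\tau$ are determinantal with kernel $\frac12\partial_1H$, and the downward jumps with kernel $-\frac12\partial_2H$.}

To prove it, take $x_1<\dots<x_n$ and a small $h>0$, and put $t_{2i-1}=x_i$, $t_{2i}=x_i+h$. The probability that $\tau(x_i)=-1$ and $\tau(x_i+h)=1$ for all $i$ is
\[
p_h=\Big(-\frac14\Big)^n\Big\langle\prod_{a=1}^{2n}[\tau(t_a)+(-1)^a]\Big\rangle
=\Big(-\frac14\Big)^n\det\big[(-1)^a\delta_{ab}+\sgn(b-a)+H(t_a,t_b)\big]. \tag{7}
\]
The second equality is the expansion of the determinant in principal minors. In the matrix $(-1)^a\delta_{ab}+\sgn(b-a)$, rows $2i-1$ and $2i$ coincide: both equal $-1$ for $b<2i$ and $+1$ for $b\geq2i$. Subtract each odd row from the next row and each odd column from the next column, and then list the odd indices first. The matrix in (7) becomes
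\[
\begin{pmatrix} O(1) & 2\delta_{ij}+O(h)\\ h\,\partial_1H(x_i,x_j)+o(h) & o(h)\end{pmatrix}.
\]
Hence $p_h=h^n\det[\frac12\partial_1H(x_i,x_j)]+o(h^n)$, uniformly when the $x_i$ range over disjoint compact intervals.

Now choose such intervals with dyadic endpoints and divide them into cells of length $h=2^{-l}$. In each interval, the number of cells across which $\tau$ rises increases with $l$ to the number of upward jumps. The mean product of these $n$ numbers is a Riemann sum of $p_h/h^n$. Monotone convergence therefore gives $R_n=\lim p_h/h^n$, as claimed. For the downward jumps, transpose the matrix in (6) to see that $-\tau$ satisfies (6) with $-H(y,x)$ in place of $H(x,y)$. This proves the lemma.

For part (a) take $\tau=\sigma\sigma'$. Almost surely $X$ and $X'$ have no common level, so the upward jumps of $\tau$ form $D_1(X\cup X')$. The even moments of $\tau$ are the squares of the Pfaffians (1), that is $\det[c(t_b-t_a)]$. This step is familiar from the doubled Ising model \cite{dub}. The odd moments vanish, as do antisymmetric determinants of odd order. Thus (6) holds with $H(x,y)=2I(x-y)$, and the lemma gives (3). In particular the density of $X$ is $S(0)$.

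For part (b) take $\tau(x)=\sigma(-x)\sigma(x)$ for $x>0$, made right-continuous. It starts at $+1$, falls at the odd-numbered absolute values and rises at the even-numbered ones. For $0<t_1<\dots<t_m$ let $P_{ab}=c(t_b-t_a)$ and $Q_{ab}=c(t_a+t_b)$. Listing the points as $-t_1,\dots,-t_m,t_1,\dots,t_m$, we find from (1)
\[
\langle\tau(t_1)\cdots\tau(t_m)\rangle=(-1)^{m(m-1)/2}\Pf\begin{pmatrix}-P&Q\\-Q&P\end{pmatrix}=\det(P+Q). \tag{8}
\]
For the last step, apply the congruence with $\left(\begin{smallmatrix}1&1\\-1/2&1/2\end{smallmatrix}\right)$, which has determinant one. It removes the diagonal blocks and leaves $P+Q$ in the upper right block. So (6) holds with $H=1+2I(x-y)-2I(x+y)$, and the lemma gives (4).

For part (c) return to the points $t_a$ of eq.~(7), and write $c_U$ for the submatrix of $[c(t_b-t_a)]$ on an index set $U$. The addition formula for Pfaffians \cite{stem} gives, for any antisymmetric $B$,
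\[
\Pf(B-c)=\sum_{|U|\ \rm even}(-1)^{\sum_{a\in U}a}\,\Pf c_U\,\Pf B_{U^c}. \tag{9}
\]
If $B_{ab}=\sgn(b-a)$, every $\Pf B_{U^c}$ equals $1$. The probability that $\sigma$ rises across all $n$ cells is then
\[
4^{-n}\Big\langle\prod_a[1+(-1)^a\sigma(t_a)]\Big\rangle=4^{-n}\Pf(B-c)=2^{-n}\Pf[I(t_b-t_a)].
\]
If $B_{ab}=\sgn(b-a)$ within each cell and $0$ otherwise, only unions of cells contribute to (9). The probability that $\sigma$ changes sign across all cells is then $\Pf[\frac12(B-c)]$. The entries of this matrix are $I(t_b-t_a)$, minus $\frac12\sgn(b-a)$ when $a$ and $b$ belong to different cells. In both cases make the row and column subtractions used before, and divide the even rows and columns by $h$. The $(i,j)$ block tends to $K_0(x_j-x_i)$ in the first case and to $K_1(x_j-x_i)$ in the second. The same monotone limit completes the proof of Theorem 1.

Part (b) gives the spacing distributions for every rank. Let $F_\pm(w;s)=\det[1+(w-1)S_\pm]$ be the Fredholm determinants on $(0,s/2)$. If $N$ levels lie in $(-s/2,s/2)$, then $F_+$ and $F_-$ are the generating functions of $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$. Since $(1+z)z^N=z^{2\lceil N/2\rceil}+z\,z^{2\lfloor N/2\rfloor}$, the probabilities $E(j;s)$ that $N(s)=j$ satisfy
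\[
\sum_jE(j;s)z^j=\frac{F_+(z^2;s)+zF_-(z^2;s)}{1+z}. \tag{10}
\]
This is the Gaudin--Mehta formula in the case of the GOE \cite{mehta}. For other kernels, formulas of this type have been obtained by operator methods \cite{dornic}. At unit density, the usual relation between counts and spacings \cite{mehta} now gives the $n$th-neighbour distribution of $D_rX$, rescaled to unit density:
\[
P_r(n,s)=(r+1)\,\frac{d^2}{dy^2}\sum_{j<m}(m-j)E(j;y)\bigg|_{y=(r+1)s},\qquad m=(r+1)n. \tag{11}
\]
The derivative is understood in the sense of distributions.

Let us turn to examples. For a Poisson sequence of unit density the left side of (1) is $\prod_ie^{-2(t_{2i}-t_{2i-1})}$. The identity $\Pf[u_av_b]_{a<b}=u_1v_2u_3v_4\cdots$ shows that this is a Wick sequence with $S(x)=e^{-2|x|}$. Here $X\cup X'$ is again Poisson, and for ordered points (3) equals $\prod_i[1-e^{-4(x_{i+1}-x_i)}]$. We recover the semi-Poisson daisy of ref.~\cite{hfs}, in a determinantal form that goes back to Macchi \cite{macchi}.

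The semi-Poisson sequence is itself a Wick sequence. To see this, count the levels of a Poisson sequence of density $2$ modulo $4$, with a uniform initial residue. On the four residues put $\sigma=(+,+,-,-)$ and $\tilde\sigma=(+,-,-,+)$, so that $\sigma$ changes sign at alternate levels. The transition operator $\Pi_x$ of this Markov chain fixes $1$. It acts on the span of $\sigma$ and $\tilde\sigma$ as $e^{-2x}$ times a rotation by $2x$. It multiplies $\sigma\tilde\sigma$ by $e^{-4x}$, the determinant of that action.

Identify $1,\sigma,\tilde\sigma,\sigma\tilde\sigma$ with the fermion states $|0\rangle,\psi_1^\dagger|0\rangle,\psi_2^\dagger|0\rangle,\psi_1^\dagger\psi_2^\dagger|0\rangle$. Then $\Pi_x$ is the second quantization of a $2\times2$ matrix, and multiplication by $\sigma$ is $\psi_1+\psi_1^\dagger$. The moments of $\sigma$ are vacuum expectations of products of the operators $\Pi_t(\psi_1+\psi_1^\dagger)\Pi_t^{-1}$, which are linear in the fermions. Wick's theorem gives (1), with $c(x)=e^{-2x}\cos2x$ for $x>0$. Alternate levels of two superposed semi-Poisson spectra are therefore determinantal, with kernel
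\[
S(x)=e^{-2|x|}\,(\cos2x+\sin2|x|). \tag{12}
\]

Two further examples follow from published results. The real eigenvalues of a large real matrix with independent standard Gaussian entries satisfy (1) in the bulk limit, with $c(x)={\rm erfc}(x/\sqrt2)$ for $x>0$ \cite{tz}. By (3), alternate real eigenvalues of two such matrices have the Gaussian kernel $e^{-(x-y)^2/2}/\sqrt{2\pi}$. The sign of a power series $\sum_j\xi_js^j$ with independent real standard Gaussian coefficients satisfies (1) in the variable $x={\rm artanh}\,s$, with $c(x)=\frac2\pi\arcsin\sech x$ \cite{ms}, so that $S=\frac1\pi\sech x$. Going back to $s$, the zeros in $(-1,1)$ at which the product of two independent series increases are determinantal with the Szeg\H{o} kernel $1/[\pi(1-ss')]$.

We may now ask which kernels occur. Write
\[
S(x)=\frac1{2\pi}\int\nu(k)e^{ikx}\,dk, \tag{13}
\]
with $\nu$ even and integrable. The determinants (3) define a point process whenever $0\leq\nu\leq1$ \cite{macchi}. No comparable classification is available for Pfaffian kernels \cite{ftz}, and the difficulty is to show that the probabilities implied by (1) are nonnegative. We prove the following sufficient condition.

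{\it Theorem 2. Let $f(u)=\int e^{-tu}\,d\mu(t)$ be finite for $u>0$, where $\mu$ is a positive measure on $(0,\infty)$, and suppose that}
\[
\nu(k)=\frac{f(k^2)}{1+f(k^2)} \tag{14}
\]
{\it is integrable. Then (13) is the kernel of a Wick sequence. Consequently the determinantal process with this kernel is the rank $1$ daisy over two independent, identically distributed sequences.}

We build the sequence on a ring of $M$ sites, with $M\geq4$ even, and then pass to the limit. The tools are Pfaffian weights and free fermions, as in refs.~\cite{stem,free}. Let $\Theta$ be the antiperiodic shift, with nonzero entries $\Theta_{i,i+1}=1$ and $\Theta_{M,1}=-1$. Put $T=(1+\Theta)/2$ and $\Omega=\Theta-\Theta^t$. Call an antisymmetric matrix $A$ positive if $\Pf A_U\geq0$ for every even set $U$ of sites, taken in increasing order. Two operations preserve positivity.

The first is $A\to A+w\Omega$ with $w\geq0$. It adds $w$ to the entries $(i,i+1)$ and $(1,M)$, which we may do one at a time. Each addition either leaves $\Pf A_U$ unchanged or adds $w$ times the Pfaffian with the two sites removed. The sign is positive because the two sites are either adjacent in $U$ or its first and last members.

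The second is $A\to TAT^t$. We have $\Pf(TAT^t)_U=\sum_V\det T_{U,V}\Pf A_V$, so it suffices that the minors of even order of $T$ are nonnegative. A nonzero term of such a minor sends each $i\in U$ to $i$ or $i+1$ modulo $M$. It preserves the order unless $M$ is sent to $1$. In that case it is a cyclic permutation of even length, whose sign cancels that of $T_{M,1}$.

Starting from $A=0$ and alternating the two operations, we see that any finite sum
\[
A=\frac14\sum_{j\geq1}w_j\,T^{j-1}\Omega\,(T^t)^{j-1},\qquad w_j\geq0, \tag{15}
\]
is positive. We may therefore draw an even set $U$ with probability $\Pf A_U/Z$, where $\Pf A_\emptyset=1$. The plane waves with $e^{ipM}=-1$, $|p|<\pi$, diagonalize $\Theta$ with eigenvalue $e^{ip}$. On them $A$ has the eigenvalue
\[
i\Lambda(p)\tan\frac p2,\qquad \Lambda(p)=\sum_jw_j\cos^{2j}\frac p2. \tag{16}
\]

Next we compute the moments of $s_i(U)=(-1)^{|U\cap[1,i-1]|}$. Introduce a fermion $\psi_i$ on each site, and let $|U\rangle$ be the state created by the increasing product of the $\psi_i^\dagger$, $i\in U$. Put $\gamma_i=\psi_i+\psi_i^\dagger$ and
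\[
|\Psi\rangle=\exp\Big(\sum_{i<j}A_{ij}\psi_i^\dagger\psi_j^\dagger\Big)|0\rangle=\sum_{|U|\ \rm even}\Pf A_U\,|U\rangle,
\qquad \langle e|=\sum_{|U|\ \rm even}\langle U|.
\]
The operator $\gamma_i$ changes the occupation of site $i$ and produces the sign $s_i$. It does not alter $s_j$ for $j<i$. Hence for $i_1<\dots<i_{2n}$
\[
\langle s_{i_1}\cdots s_{i_{2n}}\rangle=Z^{-1}\langle e|\gamma_{i_1}\cdots\gamma_{i_{2n}}|\Psi\rangle. \tag{17}
\]
The operators $\phi_i=\psi_i-\sum_jA_{ij}\psi_j^\dagger$ annihilate $|\Psi\rangle$, and $\{\phi_i,\gamma_j\}=(1-A)_{ij}$. For odd $|U|$ we have
\[
\langle e|\psi_i^\dagger|U\rangle=\tfrac12(s_i+s_{i+1}),\qquad
\langle e|\psi_i|U\rangle=\tfrac12(s_i-s_{i+1}),\qquad s_{M+1}=-s_1,
\]
and for even $|U|$ these elements vanish. It follows that $\langle e|\phi_i=\sum_jW_{ij}\langle e|\gamma_j$, where $W=\frac12[(1-\Theta)-A(1+\Theta)]$. The eigenvalues of $W$ are $-ie^{ip/2}\sin(p/2)(1+\Lambda)$, and none of them is zero.

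We can thus replace $\gamma_{i_1}$ in (17) by $\sum_j(W^{-1})_{i_1j}\phi_j$ and anticommute it to the right. The result is the expansion of a Pfaffian along its first row. By induction, (17) is the Pfaffian with upper entries $G_{i_ai_b}$, where $G=W^{-1}(1-A)$. The eigenvalues of $G$ are
\[
\frac{[1+i\cot(p/2)]\,[1-i\Lambda\tan(p/2)]}{1+\Lambda}
=1+i\cot\frac p2-\frac{2i}{\sin p}\,\frac{\Lambda}{1+\Lambda}.
\]
For $\Lambda=0$ the set $U$ is empty, so the first two terms contribute $1$ to every upper entry. For $d>0$ we thus obtain
\[
G_{j,j+d}=1-\frac2M\sum_p\frac{\Lambda(p)}{1+\Lambda(p)}\,\frac{\sin pd}{\sin p}. \tag{18}
\]

Suppose first that $f(u)=\sum_l\mu_le^{-t_lu}$ is a finite sum. Give the lattice the spacing $h$ and choose $\Lambda(p)=\sum_l\mu_l\cos^{2j_l}(p/2)$ with $j_l=\lceil4t_l/h^2\rceil$. Then $\Lambda(hk)\to f(k^2)$ as $h\to0$. Moreover $\Lambda(hk)\leq f(k^2)$ for $|hk|\leq\pi$, because $\cos y\leq e^{-y^2/2}$ for $|y|\leq\pi/2$. Let $M\to\infty$, and then $h\to0$ with $hd\to x>0$. Since $|\sin pd/\sin p|\leq d$, dominated convergence takes (18) to
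\[
1-\frac1\pi\int\nu(k)\,\frac{\sin kx}{k}\,dk=1-2I(x)=c(x). \tag{19}
\]
For a general $\mu$, restrict it to $t\leq m$ and round $t$ up to a multiple of $1/m$. This gives finite sums $f_m\leq f$ with $f_m\to f$, and the expressions (19) converge again by dominated convergence.

For finitely many points, eq.~(1) and the vanishing of odd moments assign a weight to each pattern of signs. These weights are polynomials in the values of $c$. We have shown that they are limits of probabilities, namely those for the $s_i$ multiplied by a common fair sign. They are therefore nonnegative and consistent, and they define a random function $\sigma$ on the dyadic rationals.

In a unit interval, the number of sign changes of $\sigma$ along the grid of spacing $2^{-l}$ increases with $l$, and its mean $2^lI(2^{-l})$ tends to $S(0)$. This number is thus almost surely bounded. Limits from the right then define a step function on the whole line. By continuity of $c$ on $(0,\infty)$ it has the moments (1), so it is stationary, and its jumps form the required sequence. This proves Theorem 2. The last two paragraphs also show that a locally uniform limit of kernels of Wick sequences is again such a kernel.

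The choice $f=\lambda e^{-tu}$ makes $\nu$ a Fermi function and gives the bulk statistics of Moshe, Neuberger and Shapiro \cite{mns}. The kernel $\alpha\sin(\pi x)/\sinh(\pi\alpha x)$ of refs.~\cite{mcin,crit} has
\[
\nu(k)=\frac{\sinh(\pi/\alpha)}{\cosh(k/\alpha)+\cosh(\pi/\alpha)},\qquad
f(u)=\frac{\sinh(\pi/\alpha)}{\cosh(\sqrt u/\alpha)+e^{-\pi/\alpha}}. \tag{20}
\]
The last denominator is an entire function of order $1/2$ whose zeros $-u_j$ are all negative. So $f$ is a positive multiple of $\prod_j(1+u/u_j)^{-1}$, the Laplace transform of a sum of independent exponential variables, and Theorem 2 applies. Both ensembles are therefore daisy models. Moreover, inserting either kernel into the GOE and GSE formulas (5) yields true level sequences for every strength of the deformation.

The daisy models of ref.~\cite{hfs} lie at one end of the family obtained from power laws. For $0<\chi\leq1$ put
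\[
\nu(k)=\frac1{1+|k/\kappa|^{q}},\qquad q=\frac2\chi,\qquad \kappa=q\sin\frac\pi q. \tag{21}
\]

{\it Theorem 3. Equation (21) defines a Wick sequence $X_\chi$ of unit density, to which all of Theorem 1 applies. The sequence $X_1$ is Poisson, $X_{1/2}$ is semi-Poisson, and the correlation functions tend to those of the GOE as $\chi\to0$. For every $r\geq0$ the daisy $D_rX_\chi$, rescaled to unit density, has the spacing distributions (11). For $L\to\infty$ and $z>0$ its number variance and level count satisfy}
\[
\Sigma_r^2(L)\sim\frac L{\beta+1},\qquad
\frac1L\log\langle z^{N(L)}\rangle\to(\beta+1)\big(z^{1/(\beta+1)}-1\big),\qquad
\beta+1=\frac{r+1}{\chi}. \tag{22}
\]

Here $f=\kappa^qu^{-q/2}$, which has the required form with $d\mu\propto t^{q/2-1}dt$. The density is $S(0)=\kappa/[q\sin(\pi/q)]=1$. We have $xS(x)=-\frac1\pi\int_0^\infty\nu'(k)\sin kx\,dk$ with $k\nu'$ integrable, so $S$ is continuously differentiable away from $0$. For $\chi=1$ and $\chi=1/2$ we get $\nu=4/(4+k^2)$ and $\nu=64/(64+k^4)$, the transforms of $e^{-2|x|}$ and of (12). As $\chi\to0$, $\nu$ tends almost everywhere to the indicator of $|k|<\pi$, and for $q\geq4$ it is bounded by $\min(1,\pi^4/k^4)$. Hence $I$, $S$ and $S'$ converge locally uniformly to their GOE forms. This also shows that the GOE is a Wick sequence, so Theorem 1 contains the bulk form of the relations \cite{dg,md}.

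To prove (22), let $N$, $N'$ and $\tilde N$ count the levels of $X_\chi$, of an independent copy, and of the rank $1$ daisy over their union, in an interval of length $L$. Then
\[
|N+N'-2\tilde N|\leq1. \tag{23}
\]
By (3) and Parseval's formula, the variance of $\tilde N$ is asymptotic to $\frac L{2\pi}\int\nu(1-\nu)\,dk$. This equals $L/q$, as we see on integrating $q\nu(1-\nu)=-k\nu'$ by parts. By (23) the variance of $N$ is asymptotic to $2L/q=\chi L$.

Equation (23) also shows that the ratio of $\langle z^N\rangle^2$ to $\langle w^{\tilde N}\rangle$, with $w=z^2$, stays between two positive constants. The latter mean is the Fredholm determinant $\det[1+(w-1)S]$ on $(0,L)$. For integrable $\nu$ with $0\leq\nu\leq1$, and $w>0$, the Kac--Murdock--Szeg\H{o} theorem \cite{kms} states that
\[
\frac1L\log\det[1+(w-1)S]\to g(w)=\frac1{2\pi}\int\log[1+(w-1)\nu(k)]\,dk.
\]
Now $wg'(w)=\frac1{2\pi}\int wf/(1+wf)\,dk=w^{1/q}$, because multiplying $f$ by $w$ multiplies $\kappa$ by $w^{1/q}$. Thus $g=q(w^{1/q}-1)$ and $L^{-1}\log\langle z^N\rangle\to(z^\chi-1)/\chi$. This is (22) for $r=0$. For general $r$, the count of the rescaled daisy differs from $N((r+1)L)/(r+1)$ by at most one, and (22) follows. This proves Theorem 3.

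We can now compare with the nearest-neighbour Coulomb gas. Its spacings are independent gamma variables of mean one and shape $\beta+1$ \cite{bgs}. The growth rate $\lambda$ of $\langle z^{N(L)}\rangle$ therefore solves $z[1+\lambda/(\beta+1)]^{-(\beta+1)}=1$, and both laws in (22) are those of this gas. For $\chi=1$ we recover $\beta=r$, and for $\chi=1/2$ we get $\beta=2r+1$. In these two cases the sequences coincide with the gas entirely.

For other $\chi$ we claim agreement only for the long-range laws (22). The behaviour at short range follows from (5), which gives for $X_\chi$ and $x>0$
\[
R_2(x)=1-S(x)^2-\tfrac12\,c(x)\,S'(x). \tag{24}
\]
For $q>2$ we have $S'(x)=-\frac1\pi\int_0^\infty k\nu(k)\sin kx\,dk$. As $x\to0$ this is asymptotic to a negative multiple of $x$ if $q>3$. If $2<q<3$, the substitution $v=kx$ shows that it is asymptotic to $-\frac1\pi\kappa^qx^{q-2}\int_0^\infty v^{1-q}\sin v\,dv$. In both cases $1-S^2$ is smaller by a factor $x$. The level repulsion is therefore linear for $\chi<2/3$, and has the fractional exponent $2/\chi-2$ for $2/3<\chi<1$.

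In summary, the semi-Poisson daisy and Dyson's relations between the classical ensembles are consequences of the same rule (1). Every sequence obeying it has a determinantal partner, obtained by superposition and decimation, and daisy models of all ranks with explicit spacing distributions. Completely monotone functions supply an infinite-dimensional class of such sequences, including an exact crossover from Poisson through semi-Poisson to GOE statistics. We have not determined all kernels for which (1) can be realized. It also remains open whether some analogue of (1) for counts modulo $r+1$ would contain Forrester's relations \cite{f09} for $r>1$.

\end{document}
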